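\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
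\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\let\defn\emph
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{Multi-quadratic spaces of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \defn{multi-quadratic space} is a vector space of countable dimension carrying finitely many quadratic forms. Danelon and Snowden classified the universal ones that have two forms and have length two under their automorphism group. We classify those of every finite length, with any number of forms, universal or not: each is determined by a canonical piece of finite dimensional linear algebra. It follows that all of them are linearly oligomorphic and linearly $\omega$-categorical. We also show that these results need the field to be uncountable, and that the conjectured linear Ryll-Nardzewski theorem is false.
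\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be an algebraically closed field of characteristic $\ne 2$. An \defn{$r$-quadratic space} is a $k$-vector space $V$ of at most countable dimension with a tuple $\omega=(\omega_1,\ldots,\omega_r)$ of symmetric bilinear forms. We say \defn{biquadratic} when $r=2$, and \defn{multi-quadratic} when $r$ is unspecified. The space is \defn{universal} if it contains a copy of each finite dimensional $r$-quadratic space. By work of Kazhdan and Ziegler \cite{KaZ}, this happens exactly when all non-trivial linear combinations of the $\omega_i$ have infinite rank; see also \cite{BDDE} and \cite[Theorem~2.5]{DS1}.

Harman and Snowden \cite{HS1,HS2} discovered that infinite dimensional spaces with multilinear forms can have very large automorphism groups; the invariant theory of some of these groups was recently worked out in \cite{DS3}. There are several ways to say that $V$ is highly symmetric. One is that $V$ has finite \defn{length} as a representation of $G=\Aut(V)$. A stronger one is that $V$ is \defn{linearly oligomorphic}: for each $d$ there is a finite dimensional subspace of $V$ containing a $G$-translate of every $d$-dimensional subspace. A third is that $V$ is \defn{linearly $\omega$-categorical}: every space over $k$ with the same first-order theory is isomorphic to $V$ (see \S\ref{ss:logic}).

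The closest earlier work is that of Danelon and Snowden \cite{DS1}. For uncountable $k$, they classified the multi-quadratic spaces of length one, and showed that the universal biquadratic spaces of length two fall into seven families. From the list they deduced that these spaces are linearly oligomorphic and linearly $\omega$-categorical. They asked whether that conclusion holds for all multi-quadratic spaces of finite length, and whether uncountability is needed \cite[\S 1.3]{DS1}. Following a suggestion in \cite[\S 5]{HS1}, they also conjectured a linear Ryll-Nardzewski theorem: a space is linearly $\omega$-categorical if and only if it is linearly oligomorphic \cite[Conjecture~2.16]{DS1}.

In this paper we carry out the classification for all $r$ and all lengths, answer the two questions, and disprove the conjecture.

\subsection{Results}

Fix $r \ge 1$. Write $\Bil(M)$ for the space of bilinear maps $M \times M \to k^r$, symmetric or not. We use matrix notation: $\psi^t(x,y)=\psi(y,x)$ and $(a^t\psi b)(x,y)=\psi(ax,by)$. A product of subspaces means the span of the products of their elements, and subalgebras contain~1. If $M=M_0 \oplus M_1$, with projections $e_0$ and $e_1$, then we put $A_{ij}=e_iAe_j$ for $A \subset \End(M)$ and $N_{ij}=e_i^tNe_j$ for $N \subset \Bil(M)$.

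\begin{definition} \label{def:template}
A \defn{template} $T=(M,N,\phi)$ consists of a finite dimensional vector space $M=M_0 \oplus M_1$, a subspace $N \subset \Bil(M)$ with $N^t=N$ and $Ne_1 \subset N$, and a symmetric element $\phi \in N_{00}$. We require that the algebra $A=A(N)=\{a \in \End(M) \mid Na \subset N\}$ satisfy
\begin{equation} \label{eq:template}
N_{10}=N_{11}A_{10}, \qquad N_{00}=\phi A_{00}+N_{01}A_{10}.
\end{equation}
The \defn{length} of $T$ is the length of the $A$-module $M$. We say that $T$ is \defn{reduced} if:
\begin{enumerate}[label=(R\arabic*)]
\item Every subalgebra $B \subset \End(M)$ with $(NB)^t=NB$ is contained in $A$.
\item Every composition factor $S$ of the $A$-module $M$ has $e_1S=0$ or $\dim S=1$.
\end{enumerate}
A template $(M',N',\phi')$ is \defn{equivalent} to $T$ if there is an isomorphism $u \colon M \to M'$ with $uM_i=M'_i$ such that $u^tN'u=N$ and $u^t\phi'u-\phi \in N_{01}A_{10}$.
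\end{definition}

Condition (R1) can be tested by solving finitely many systems of linear equations; see Lemma~\ref{lem:B}.

\begin{construction} \label{con:VT}
Given $T$, put $\wh M=M_0 \oplus M_1 \oplus M_1 \oplus \cdots$, with summands numbered $0,1,2,\ldots$. Choose a symmetric $\omega \in \Bil(\wh M)$ whose blocks satisfy
\[
\omega_{00}=\phi, \qquad \omega_{0j} \in N_{01}, \qquad \omega_{ij} \in N_{11} \qquad (i,j \ge 1),
\]
in such a way that, for each $n$, the truncated columns $(\omega_{0j},\ldots,\omega_{nj})$ with $j \ge 1$ span $N_{01} \oplus N_{11}^n$. Put $V(T)=(\wh M,\omega)$. Proposition~\ref{prop:exist} shows that $\omega$ exists, and that the isomorphism class of $V(T)$ does not depend on it.
\end{construction}

Here is our main theorem.

\begin{theorem} \label{mainthm}
Suppose $k$ is uncountable. For all $r$ and $\ell$, the construction $T \mapsto V(T)$ gives a bijection
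\[
\frac{\{\text{reduced templates of length $\ell$}\}}{\text{equivalence}}
\longrightarrow
\frac{\{\text{$r$-quadratic spaces of length $\ell$}\}}{\text{isomorphism}}.
\]
For countable $k$ it gives a bijection onto the linearly oligomorphic spaces of length $\ell$.
\end{theorem}

For reduced $T$, the space $V(T)$ has exactly $\dim M_1$ infinite dimensional composition factors, and the others have total dimension $\dim M_0$. The statement is simplest when $M_0=0$, since $\phi$ and \eqref{eq:template} then disappear. Spaces of length $\ell$ with no finite dimensional factor correspond to congruence classes of transposition-stable subspaces $N \subset \mathrm{M}_\ell(k)^r$ such that (R1) holds and $A(N)$ is triangularizable. Table~\ref{tab:seven} shows where the seven families of \cite{DS1} fit. The number of parameters grows with the length: even for $r=2$ there are $\ell^2$-dimensional families of pairwise non-isomorphic spaces (Example~\ref{ex:hankel}).

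\begin{table}[ht] \centering
\caption{Templates with $M=M_1=k^2$ for the families of \cite{DS1}, up to a linear change of the two forms. The letters range over $k$, except in Type~III, where $h$ ranges over a subspace of $k^4$. In Types Ib and Ic the parameter $d$ of \cite{DS1} is $\infty$. See \S\ref{ss:examples}.} \label{tab:seven}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lll@{}}
\toprule
Type & Elements of $N$ & $A(N)$ \\
\midrule
Ia & $\mat{a}{0}{0}{0},\ \mat{0}{0}{0}{b}$ & diagonal \\
Ib & $\mat{a}{0}{0}{b},\ \mat{0}{0}{0}{c}$ & diagonal \\
Ic & $\mat{0}{0}{0}{a},\ \mat{0}{0}{0}{b}$ & upper triangular \\
IIa & $\mat{0}{a}{a}{b},\ \mat{0}{0}{0}{a}$ & $k[x]/(x^2)$ \\
IIb & $\mat{a}{b}{c}{d},\ \mat{0}{0}{0}{e}$ & upper triangular \\
IIc & $\mat{0}{a}{b}{c},\ \mat{0}{0}{0}{d}$ & upper triangular \\
III & $\mat{h_2}{h_3}{h_3}{h_4},\ \mat{h_1}{h_2}{h_2}{h_3}$ & $k$ \\
\bottomrule
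\end{tabular}
\end{table}

Our second theorem answers the question of \cite{DS1} about spaces of finite length. It also gives a first-order criterion for a space to be linearly oligomorphic.

\begin{theorem} \label{mainthm2}
If $k$ is uncountable, the following are equivalent for a multi-quadratic space $V$:
\begin{enumerate}
\item $V$ is linearly oligomorphic.
\item $V$ has finite length.
\item Every chain of definable subspaces of $V$ is finite.
\end{enumerate}
For any $k$, condition \textup{(a)} implies that $V$ is linearly $\omega$-categorical.
\end{theorem}

The implication from (b) to (a) is special to degree two; see \cite[\S 1.3]{DS1} and \cite{DS2} for its failure in higher degree. Our last theorem shows that the converse of the final assertion fails, and that uncountability cannot be dropped. Part (a) disproves \cite[Conjecture~2.16]{DS1}.

\begin{theorem} \label{mainthm3}
We have the following.
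\begin{enumerate}
\item For every $k$, there is a universal biquadratic space that is linearly $\omega$-categorical but has infinite length, and so is not linearly oligomorphic.
\item Suppose $k$ is countable and $\ell \in \{1,2\}$. There are $2^{\aleph_0}$ pairwise non-isomorphic universal biquadratic spaces of length $\ell$ that all have the same theory, none of which is linearly oligomorphic.
\end{enumerate}
\end{theorem}

The proofs rest on a canonical algebra $\cE(V)$ of operators on $V$, the largest one that contains adjoints for its elements on every finite dimensional subspace. It is an infinite dimensional version of the adjoint algebra, which Brooksbank and Wilson \cite{BW} use to study isometry groups. When $V$ has finite length, a theorem of Gabber \cite[Proposition~2.14]{Del} lets us write $\cE(V)$ as an algebra of infinite block matrices, and the template is read off from one corner. We then recover $V$ by a back-and-forth argument modeled on \cite[Theorem~3.1]{DS1}. Our use of families of subspaces closed under orthogonal complements is in the spirit of Gross's lattice method \cite{Gro}.

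\subsection{Questions}

Two problems in higher degree are left open.
\begin{itemize}
\item Theorem~\ref{mainthm3} refutes one direction of the linear Ryll-Nardzewski conjecture, and Theorem~\ref{mainthm2} proves the other direction for quadratic forms. Does that direction hold for forms of all degrees?
\item Are linearly oligomorphic cubic spaces also classified by finite dimensional data?
\end{itemize}

\subsection{Outline}

The algebra $\cE(V)$ is introduced in \S\ref{s:prelim}, and the back-and-forth argument occupies \S\ref{s:generic}. In \S\ref{s:VT} we decide when two spaces $V(T)$ are isomorphic, and study their automorphism groups and theories. Examples, including those of Theorem~\ref{mainthm3}, are in \S\ref{s:ex}. We prove Theorems~\ref{mainthm} and~\ref{mainthm2} in \S\ref{s:main}.

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
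\item[$k$] an algebraically closed field of characteristic $\ne 2$, possibly countable
\item[$\Bil(V)$] the bilinear maps $V \times V \to k^r$
\item[$\cE(V)$] the largest admissible algebra (\S\ref{ss:adm})
\item[$\ol X$] the closure of $X$ (\S\ref{ss:adm})
\item[$\wh X$] the infinite block matrices with blocks in $X$ (\S\ref{ss:block})
\end{description}

\section{Preliminaries on multi-quadratic spaces} \label{s:prelim}

In this section, $(V,\omega)$ is an $r$-quadratic space and $G=\Aut(V)$.

\subsection{Schur's lemma}

Part (a) of the next lemma is \cite[Proposition~2.10]{DS1}. The uncountable case of (b) is the standard argument recalled in \cite[Proposition~3.4]{DS1}.

\begin{lemma} \label{lem:schur}
We have the following.
\begin{enumerate}
\item If $V$ is linearly oligomorphic then it has finite length.
\item Suppose $k$ is uncountable or $V$ is linearly oligomorphic. If $S$ is a non-zero subquotient of the representation $V$, then $k$ is the only division subalgebra of $\End_G(S)$.
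\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a finite dimensional subspace $E$ containing a translate of every line. A subrepresentation $X$ is then determined by $X \cap E$.

(b) An element $\tau \notin k$ of a division subalgebra is transcendental, and makes $S$ a $k(\tau)$-vector space. If $k$ is uncountable this is impossible, as $k(\tau)$ has uncountable dimension. Suppose instead that a finite dimensional $E \subset V$ contains a translate of every plane. Write $S=X/Y$, and let $E'$ be the image of $E \cap X$ in $S$. Given $x \ne 0$ in $S$ and $n \ge 1$, some $g \in G$ moves lifts of both $x$ and $\tau^nx$ into $E$. Hence $E' \cap \tau^nE' \ne 0$ for all $n$. But in a suitable $k(\tau)$-basis, the coordinates of the vectors in $E'$ are polynomials of bounded degree, so this intersection vanishes for large $n$.
\end{proof}

\subsection{Admissible algebras} \label{ss:adm}

Give $\End(V)$ and $\Bil(V)$ the topology of pointwise convergence, with $k$ and $V$ discrete. An element lies in the closure $\ol X$ of a set $X$ if, on each finite dimensional subspace of $V$, it agrees with some element of $X$. Transposition, and multiplication by a fixed operator or form, are continuous.

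\begin{definition}
A subalgebra $\cF \subset \End(V)$ is \defn{admissible} if $\cF^t\omega \subset \ol{\omega\cF}$.
\end{definition}

Equivalently, $\ol{\omega\cF}$ is stable under transposition. It is then stable under multiplication by $\cF$ on both sides.

\begin{proposition} \label{prop:E}
There is a largest admissible algebra $\cE(V)$. It is closed and contains $G$.
\end{proposition}

\begin{proof}
Let $\cE$ be generated by all admissible algebras. If $a$ belongs to an admissible algebra $\cF$ then $a^t\omega\cE \subset \ol{\omega\cF}\,\cE \subset \ol{\omega\cE}$. Thus $\ol{\omega\cE}$ is stable under left multiplication by each such $a^t$, and so by $\cE^t$. Hence $\cE$ is admissible. Its closure is an admissible algebra by continuity, and therefore equals $\cE$. The span of $G$ is admissible because $g^t\omega=\omega g^{-1}$ for $g \in G$.
\end{proof}

Admissibility can be expressed through orthogonal complements. For $x \in V^{rn}$, $y \in V^n$, and $\psi \in \Bil(V)$, put $\psi[x,y]=\sum_{i,j}\psi_i(x_{ij},y_j)$. For $Y \subset V^n$, let $Y^\perp \subset V^{rn}$ consist of the $x$ such that $\omega[x,y]=0$ for all $y \in Y$. Operators act diagonally on $V^n$.

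\begin{lemma} \label{lem:perp}
Let $\cF$ be a subalgebra of $\End(V)$.
\begin{enumerate}
\item A form $\psi$ lies in $\ol{\omega\cF}$ if and only if $\psi[x,y]=0$ for all $n$, all $y \in V^n$, and all $x \in (\cF y)^\perp$.
\item $\cF$ is admissible if and only if $Y^\perp$ is an $\cF$-submodule for every $n$ and every $\cF$-submodule $Y \subset V^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U \subset V$ is finite dimensional, every functional on $\Bil(U)$ has the form $\psi \mapsto \psi[x,y]$. Such a functional kills $\omega\cF$ exactly when $x \in (\cF y)^\perp$. This proves (a). Since $(a^t\omega)[x,y]=\omega[ax,y]$, it follows that $\cF$ is admissible exactly when every $(\cF y)^\perp$ is a submodule. Each $Y^\perp$ is an intersection of such spaces, and (b) follows.
\end{proof}

\subsection{Definable subspaces} \label{ss:logic}

We use the language of \cite[\S 2.4]{DS1}. It has a sort for scalars and a sort for vectors, the field and vector space operations, a constant for each element of $k$, and symbols for the $\omega_i$. ``Definable'' means definable in this language without further parameters. In the definition of linear $\omega$-categoricity, $V$ is compared only with $r$-quadratic spaces over $k$ itself, of at most countable dimension.

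\begin{proposition} \label{prop:definable}
Let $\cF_0$ be an admissible algebra, and let $\cL$ be the collection of definable $\cF_0$-submodules of the spaces $V^n$. Suppose that the members of $\cL$ inside $V$ form no infinite chain. Then there is an admissible algebra $\cF \supset \cF_0$ whose submodules in the spaces $V^n$ are exactly the members of $\cL$.
\end{proposition}

\begin{proof}
The collection $\cL$ is closed under finite sums and intersections, and under images and preimages by the maps $\mu \colon V^n \to V^m$ given by scalar matrices. It is closed under $\perp$ by Lemma~\ref{lem:perp}. Two nested subspaces of $V^n$ coincide if they have the same intersection with $V^{n-1}$ and the same projection to the last factor. By induction, $\cL$ has no infinite chain in any $V^n$. Thus each $x \in V^n$ lies in a smallest member $\langle x \rangle$ of $\cL$. Considering images and preimages, we find $\mu\langle x \rangle=\langle \mu x \rangle$.

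Let $\cF$ be the algebra of operators preserving all members of $\cL$. We claim $\cF x=\langle x \rangle$. Choose a basis $v_1,v_2,\ldots$ of $V$ and put $v^{(n)}=(v_1,\ldots,v_n)$. Every tuple has the form $\mu v^{(n)}$, so it is enough to treat $x=v^{(n)}$. The projections $\langle v^{(m+1)} \rangle \to \langle v^{(m)} \rangle$ are surjective. Any element of $\langle v^{(n)} \rangle$ therefore extends to a sequence $w_1,w_2,\ldots$ with $(w_1,\ldots,w_m) \in \langle v^{(m)} \rangle$ for all $m$. The operator $a \colon v_i \mapsto w_i$ satisfies $ay \in \langle y \rangle$ for every tuple $y$, and so $a \in \cF$. This proves the claim.

It follows that finitely generated $\cF$-submodules belong to $\cL$. By the chain condition, every submodule is finitely generated. Finally, $\cF$ is admissible by Lemma~\ref{lem:perp}.
\end{proof}

Taking $\cF_0=k$ and $\cF_0=\cE(V)$ in turn, we obtain:

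\begin{corollary} \label{cor:definable}
If every chain of definable subspaces of $V$ is finite, then $V$ has finite length over $\cE(V)$. If $V$ has finite length over $\cE(V)$, then every $\cE(V)$-submodule of $V^n$ is definable.
\end{corollary}

\subsection{Block matrices} \label{ss:block}

Let $M=M_0 \oplus M_1$ be finite dimensional. We can write $\wh M=M_0 \oplus (k^{(\infty)} \otimes M_1)$, where $k^{(\infty)}$ has a basis indexed by the positive integers. Let $\iota_i$ be the inclusion of the $i$th summand of $\wh M$, and let $\wh M_{\le n}$ be the sum of the summands $0,\ldots,n$. We identify $M$ with $\wh M_{\le 1}$.

Let $X$ be a subspace of $\End(M)$ or $\Bil(M)$ that is the sum of its four blocks $X_{ij}$. Define $\wh X$ to be the space of operators or forms on $\wh M$ whose $(i,j)$ block lies in $X_{\min(i,1),\min(j,1)}$ for all $i$ and $j$. For $D=ke_0+ke_1$, the algebra $\wh D$ is the image of $k \times \End(k^{(\infty)})$. Its matrix units isolate blocks and move them around, which gives the following two facts.
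\begin{itemize}
\item The closed $\wh D$-sub-bimodules of $\End(\wh M)$ and $\Bil(\wh M)$ are exactly the spaces $\wh X$. In particular, the closed subalgebras containing $\wh D$ are the $\wh A$, for subalgebras $A \supset D$ of $\End(M)$.
\item If $K$ is a module over such an $A$, then $\wh K=e_0K \oplus e_1K \oplus e_1K \oplus \cdots$ is an $\wh A$-module, and its submodules are the $\wh{K'}$ for submodules $K' \subset K$. In particular, the composition factors of $\wh M$ are the $\wh S$, where $S$ runs over the composition factors of $M$.
\end{itemize}

We also need some standard consequences of Nakayama's lemma for a finite dimensional algebra $R$. They hold for modules of any size, as $\rad R$ is nilpotent. The \defn{top} of a right module $P$ is $P/P\rad R$. If $\Tor_1^R(P,R/\rad R)=0$ then $P$ is projective. An isomorphism between the tops of two projective modules lifts to a map of modules, and every lift is an isomorphism.

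\section{Generic forms} \label{s:generic}

\subsection{Set-up}

In this section we fix $M=M_0 \oplus M_1$, a subalgebra $A \subset \End(M)$ containing $e_0$ and $e_1$, and a subspace $N \subset \Bil(M)$ with $N^t=N=NA$. Then $\wh N$ is an $\wh A$-bimodule. Let $\Gamma$ be the group of units of $\wh A$. It contains the operators coming from $\GL(k^{(\infty)})$.

\begin{definition}
A symmetric form $\omega \in \Bil(\wh M)$ is \defn{generic} if $\ol{\omega\wh A}=\wh N$.
\end{definition}

If $\omega$ is generic then so is $g^t\omega g$ for all $g \in \Gamma$. Let $C=\wh A\iota_1 \subset \Hom(M_1,\wh M)$. Its elements are the block columns $(y_0,y_1,\ldots)$ of finite support with $y_0 \in A_{01}$ and $y_j \in A_{11}$ for $j \ge 1$. We call a linear combination of $\iota_1,\iota_2,\ldots$ a \defn{scalar column}. For a linear map $y$ with target $\wh M$, put
\[
\rho_n(y)=(\iota_0^t\omega y,\ldots,\iota_n^t\omega y).
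\]

\begin{lemma} \label{lem:criterion}
A symmetric $\omega \in \wh N$ is generic if and only if $\rho_n(C)=N_{01} \oplus N_{11}^n$ for all $n$ and \eqref{eq:template} holds with $\phi=\omega_{00}$.
\end{lemma}

\begin{proof}
The columns of an element of $\wh A$ can be chosen independently. Thus $\omega$ is generic exactly when $\rho_n(C)=N_{01} \oplus N_{11}^n$ and $\rho_n(\wh A\iota_0)=N_{00} \oplus N_{10}^n$ for all $n$. Assume the first condition. Since $\wh A\iota_0=\iota_0A_{00}+CA_{10}$, we have
\[
\rho_n(\wh A\iota_0)=\rho_n(\iota_0A_{00})+\big(N_{01}A_{10} \oplus (N_{11}A_{10})^n\big).
\]
The first term has dimension bounded independently of $n$, and its projection to $N_{00}$ is $\phi A_{00}$. The second condition therefore holds for all $n$ if and only if \eqref{eq:template} does.
\end{proof}

\subsection{Extending isometries}

Fix a generic form $\omega$. The next lemma solves all the quadratic equations that we will meet.

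\begin{lemma} \label{lem:solve}
Let $y \in C$, let $C' \subset C$ be a subspace of finite codimension, let $\psi \in N_{11}$ be symmetric, and let $n \ge 0$. There is $g \in \Gamma$, equal to the identity on $\wh M_{\le n}$, such that $z=g\iota_{n+1}$ satisfies $z \in y+C'$ and $z^t\omega z=\psi$.
\end{lemma}

\begin{proof}
We may assume $M_1 \ne 0$. Put $\beta(x,x')=x^t\omega x' \in N_{11}$ for $x,x' \in C$, and call $x$ and $x'$ orthogonal if this vanishes. The relation is symmetric, and the columns orthogonal to a given one form a subspace of finite codimension. The quadratic map $q(x)=\beta(x,x)$ takes values in the space $N_{11}^+$ of symmetric elements of $N_{11}$.

Let $\nu$ be a non-zero functional on $N_{11}^+$. The polar form of $\nu \circ q$ is $b(x,x')=\nu(\beta(x,x')+\beta(x,x')^t)$. By Lemma~\ref{lem:criterion}, the functionals $b(\iota_i,-)$ for $i \ge 1$ are linearly independent. Thus $b$ has infinite rank, and $\nu \circ q$ does not vanish on any subspace of finite codimension. We can therefore successively choose $x_1,\ldots,x_s \in C'$, orthogonal to $y$ and to each other, such that the $q(x_i)$ form a basis of $N_{11}^+$. Since
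\[
q\Big(y+\sum c_ix_i\Big)=q(y)+\sum c_i^2\,q(x_i),
\]
some $y' \in y+C'$ has $q(y')=\psi$.

It remains to find a solution that is a column of a unit. Choose $m>n$ with $y'_j=0$ for $j \ge m$. The scalar columns that are supported in positions $\ge m$, lie in $C'$, and are orthogonal to $y'$ form an infinite dimensional space. As $k$ is algebraically closed, this space contains a non-zero $x$ with $q(x)=0$. Then $z=y'+x$ lies in $y+C'$ and has $q(z)=\psi$, and $z_j$ is a non-zero scalar for some $j>n$. Replacing column $j$ of the identity matrix by $z$ gives an element of $\Gamma$. Exchanging columns $j$ and $n+1$ gives $g$.
\end{proof}

\begin{lemma} \label{lem:extend}
Let $\theta \in \wh N$ be symmetric and agree with $\omega$ on $\wh M_{\le n}$, and let $m \ge n$. There is $g \in \Gamma$, equal to the identity on $\wh M_{\le n}$, such that $g^t\omega g$ agrees with $\theta$ on $\wh M_{\le m}$.
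\end{lemma}

\begin{proof}
By induction we may assume $m=n+1$. Choose $y \in C$ with $\rho_n(y)=(\theta_{0,n+1},\ldots,\theta_{n,n+1})$, and apply Lemma~\ref{lem:solve} with $C'=C \cap \ker\rho_n$ and $\psi=\theta_{n+1,n+1}$.
\end{proof}

\begin{proposition} \label{prop:unique}
If two generic forms $\omega$ and $\theta$ agree on $\wh M_{\le n}$, then there is an isomorphism $(\wh M,\theta) \to (\wh M,\omega)$ that is the identity on $\wh M_{\le n}$.
\end{proposition}

\begin{proof}
We construct integers $n=n_0<n_1<\cdots$ and elements $g_s,h_s \in \Gamma$, with $g_0=h_0=1$, such that on $\wh M_{\le n_s}$ we have
\[
g_s^t\omega g_s=h_s^t\theta h_s, \qquad g_{s+1}=g_s, \qquad h_{s+1}=h_s.
\]
For even $s$, put $h_{s+1}=h_s$ and choose $n_{s+1}>n_s$ so that $h_s\wh M_{\le n_{s+1}}$ contains $\wh M_{\le s}$. Lemma~\ref{lem:extend}, applied to $g_s^t\omega g_s$ and $h_s^t\theta h_s$, then provides $g_{s+1}$. For odd $s$, exchange the two sides. The sequences converge pointwise to injective maps $g$ and $h$ with $g^t\omega g=h^t\theta h$. Both are surjective by the choice of the $n_s$, and $gh^{-1}$ is the required isomorphism.
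\end{proof}

Applying this to $g^t\omega g$ and $h^t\omega h$ gives a form of Witt's theorem.

\begin{corollary} \label{cor:witt}
Suppose $g,h \in \Gamma$ and $g^t\omega g=h^t\omega h$ on $\wh M_{\le n}$. Then some automorphism $\sigma$ of $(\wh M,\omega)$ satisfies $\sigma g=h$ on $\wh M_{\le n}$.
\end{corollary}

Put $I=N_{01}A_{10}$. By \eqref{eq:template} we have $I=A_{10}^tN_{11}A_{10}$, so $I$ is stable under transposition and under $A_{00}$ on both sides. The block $\omega_{00}$ can be changed freely modulo $I$.

\begin{lemma} \label{lem:perturb}
Let $\delta \in I$ be symmetric. There is $h \in \Gamma$ with $(h^t\omega h)_{00}=\omega_{00}+\delta$ that acts trivially on $\wh S$ for every $A$-module $S$ with $e_1S=0$.
\end{lemma}

\begin{proof}
Write $\delta/2=\sum_{j=1}^m\psi_ja_j$ with $\psi_j \in N_{01}$ and $a_j \in A_{10}$. By Lemma~\ref{lem:extend} there is $h_1 \in \Gamma$, equal to the identity on $M_0$, such that $\theta=h_1^t\omega h_1$ has $\theta_{0j}=\psi_j$ and $\theta_{ij}=0$ for $1 \le i,j \le m$. Let $h_2 \in \Gamma$ be the identity matrix with column~0 replaced by $\iota_0+\sum\iota_ja_j$. Then $(h_2^t\theta h_2)_{00}=\omega_{00}+\delta/2+\delta^t/2$. Take $h=h_1h_2$. If $e_1S=0$, an element of $\wh A$ acts on $\wh S=S$ through its $(0,0)$ block, and this block is the identity for both $h_1$ and $h_2$.
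\end{proof}

\subsection{The algebra of a generic form}

We now compute $\cE(\wh M,\omega)$ from $N$.

\begin{lemma} \label{lem:B}
Define subalgebras of $\End(M)$ by
\[
B_0=\End(M), \qquad B_{i+1}=\{b \in B_i \mid b^tNB_i \subset NB_i\}.
\]
The stable value $B(N)$ of this decreasing sequence is the largest subalgebra $B$ with $(NB)^t=NB$. In particular, $A(N) \subset B(N)$, and \textup{(R1)} says that equality holds.
\end{lemma}

\begin{proof}
For $B=B(N)$ we have $NB=B^tNB$, which is stable under transposition. Conversely, suppose $B^tN=NB$ and $B \subset B_i$. Then $B^tNB_i=NBB_i=NB_i$, so $B \subset B_{i+1}$.
\end{proof}

\begin{proposition} \label{prop:EB}
If $\omega$ is generic then $\cE(\wh M,\omega)=\wh{B(N)}$.
\end{proposition}

\begin{proof}
Let $B \supset A$ be a subalgebra. The space $\ol{\omega\wh B}$ is contained in $\wh{NB}$. It contains $\ol{\omega\wh A}\,\wh B=\wh N\wh B$, and hence each element of $\wh{NB}$ with one non-zero block. It therefore equals $\wh{NB}$. Thus $\wh B$ is admissible if and only if $(NB)^t=NB$. In particular $\wh A$ is admissible, so the closed algebra $\cE(\wh M,\omega)$ has the form $\wh B$ with $B \supset A$. Now use Lemma~\ref{lem:B}.
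\end{proof}

\section{The spaces attached to templates} \label{s:VT}

\subsection{Set-up}

Let $T=(M,N,\phi)$ be a template. We use the notation of \S\ref{s:generic} with $A=A(N)$.

\begin{proposition} \label{prop:exist}
A form as in Construction~\ref{con:VT} exists, and any such form is generic. The isomorphism class of $V(T)$ depends only on the equivalence class of $T$.
\end{proposition}

\begin{proof}
For each $n$ and each member of a basis of $N_{01} \oplus N_{11}^n$, reserve a separate index $j>n$, and let $(\omega_{0j},\ldots,\omega_{nj})$ be that basis vector. All these blocks lie above the diagonal. Put $\omega_{00}=\phi$, set the remaining blocks on or above the diagonal to zero, and extend symmetrically. This proves existence. Any form as in the construction is generic by Lemma~\ref{lem:criterion}. By Lemma~\ref{lem:perturb} and Proposition~\ref{prop:unique} with $n=0$, two generic forms are isomorphic if their $(0,0)$ blocks agree modulo $I$. This gives the last assertion.
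\end{proof}

In the rest of this section $T$ is reduced, $V=V(T)$, and $G=\Aut(V)$. By (R1) and Proposition~\ref{prop:EB}, we have
\begin{equation} \label{eq:canon}
\cE(V)=\wh A, \qquad \ol{\omega\cE(V)}=\wh N, \qquad G \subset \Gamma.
\end{equation}

\subsection{Isomorphisms}

We first show that $V$ remembers its template.

\begin{proposition} \label{prop:iso}
If $T$ and $T'$ are reduced and $V(T) \cong V(T')$, then $T$ and $T'$ are equivalent.
\end{proposition}

\begin{proof}
Identify the two spaces. By \eqref{eq:canon}, we have $\wh A=\wh{A'}=\cE$, where $\cE=\cE(V)$, and $\wh N=\wh{N'}$. Let $\epsilon_i,\epsilon_i' \in \cE$, for $i \ge 0$, be the projections for the two decompositions of $V$. Let $J \subset \cE$ be the ideal of elements killing all composition factors of the $\cE$-module $V$. It is nilpotent.

By (R2), both $\epsilon_0$ and $\epsilon_0'$ act as the identity on the finite dimensional factors and as zero on the others. Both $\epsilon_1$ and $\epsilon_1'$ act as zero on the finite dimensional factors and with rank one on the others. Let $L_1,\ldots,L_s$ represent the isomorphism classes of infinite dimensional factors, and let $x_i$ and $x_i'$ span $\epsilon_1L_i$ and $\epsilon_1'L_i$. Each of the tuples $(x_i)$ and $(x_i')$ generates $\bigoplus L_i$, so there are $a,b \in \cE$ with $ax_i=x_i'$ and $bx_i'=x_i$ for all $i$. Put
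\[
u_0=\epsilon_0'\epsilon_0, \qquad v_0=\epsilon_0\epsilon_0', \qquad
u_1=\epsilon_1'a\epsilon_1, \qquad v_1=\epsilon_1b\epsilon_1'.
\]
For $i=0,1$ we have $v_iu_i \equiv \epsilon_i$ and $u_iv_i \equiv \epsilon_i'$ modulo $J$. Replace $v_i$ by $(v_iu_i)^{-1}v_i$, with the inverse taken in $\epsilon_i\cE\epsilon_i$. Then $v_iu_i=\epsilon_i$. Also $u_iv_i=\epsilon_i'$, since $\epsilon_i'-u_iv_i$ is an idempotent in $J$.

Thus $u=u_0+u_1$ and $v=v_0+v_1$ restrict to mutually inverse maps between $M$ and $M'$ that respect the decompositions. The $\cE$-bimodule $\wh N=\wh{N'}$ restricts to $N$ on $M$ and to $N'$ on $M'$. Hence $u^tN'u \subset N$ and $v^tNv \subset N'$, and so $u^tN'u=N$.

It remains to compare $\phi$ and $\phi'$. The ideal $\cE\epsilon_1\cE$ contains $\epsilon_1'=u_1\epsilon_1v_1$, and so contains its conjugates $\epsilon_j'$ for $j \ge 1$. It therefore contains $c=\epsilon_0-u_0=\sum_{j \ge 1}\epsilon_j'\epsilon_0$, this sum being finite. It follows that the $(0,0)$ block of any element of $\wh Nc$ lies in $N_{01}A_{10}=I$. Now
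\[
u_0^t\omega u_0-\epsilon_0^t\omega\epsilon_0=-u_0^t\omega c-(\epsilon_0^t\omega c)^t.
\]
Since $I^t=I$, taking $(0,0)$ blocks gives $u^t\phi'u-\phi \in I$.
\end{proof}

\subsection{The automorphism group}

In the next two proofs we may replace $\omega$ by $g^t\omega g$ with $g \in \Gamma$. This preserves genericity and \eqref{eq:canon}, and conjugates $G$ inside $\Gamma$. We call it a \defn{change of coordinates}.

\begin{proposition} \label{prop:oligo}
The space $V$ is linearly oligomorphic.
\end{proposition}

\begin{proof}
Given $d$, put $n=d\dim M_1$ and $m=n+\dim(N_{01} \oplus N_{11}^n)$. By Lemma~\ref{lem:extend}, we can change coordinates so that:
\begin{itemize}
\item the truncated columns $\rho_n(\iota_j)$ for $n<j \le m$ form a basis of $N_{01} \oplus N_{11}^n$;
\item apart from $\omega_{00}$, the block $\omega_{ij}$ vanishes if $i,j \le n$ or if $n<i,j \le m$.
\end{itemize}
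We show that $G$ moves any $d$-dimensional subspace $U$ into $\wh M_{\le m}$.

There is $g \in \GL(k^{(\infty)})$ with $U \subset g\wh M_{\le n}$. Put $\psi=g^t\omega g$, so that $\psi_{00}=\omega_{00}$. For $1 \le j \le n$, choose $y_j$ in the span of $\iota_{n+1},\ldots,\iota_m$ with
\[
\rho_n(y_j)=(\psi_{0j},\tfrac12\psi_{1j},\ldots,\tfrac12\psi_{nj}).
\]
Let $h \in \Gamma$ be obtained from the identity matrix by adding $y_j$ to column $j$ for each such $j$. For $1 \le i,j \le n$, the $(0,j)$ block of $h^t\omega h$ is $\psi_{0j}$, and the $(i,j)$ block is $\frac12\psi_{ij}+\frac12(\psi_{ji})^t=\psi_{ij}$. Thus $h^t\omega h=\psi$ on $\wh M_{\le n}$. Corollary~\ref{cor:witt} gives $\sigma \in G$ with $\sigma U \subset h\wh M_{\le n} \subset \wh M_{\le m}$.
\end{proof}

\begin{proposition} \label{prop:length}
For each composition factor $S$ of the $A$-module $M$, the representation $\wh S$ of $G$ is irreducible. In particular, $V$ and $T$ have the same length.
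\end{proposition}

\begin{proof}
There are two cases.

\textit{Case 1: $e_1S \ne 0$.} By (R2), $S$ is spanned by one vector $s$. The map $\pi \colon C \to \wh S$ given by $y \mapsto (y_js)_{j \ge 1}$ is $\wh A$-linear, and is bijective on scalar columns. Suppose $\wh S$ has a non-zero proper $G$-stable subspace. Let $X \subset C$ be its preimage, and let $\lambda$ be a non-zero functional on $C$ that kills $X$. Since $X$ contains a non-zero scalar column, we can change coordinates so that $\iota_1 \in X$.

Let $a_1,\ldots,a_n$ span $A_{10}$ and put $\kappa=\iota_0+\sum_j\iota_ja_j$. Define
\[
Z=\{y \in C \mid \iota_0^t\omega y=0\}, \qquad Z'=\{y \in C \mid \kappa^t\omega y=0\}.
\]
We have $\sum_ja_j^tN_{11}=N_{01}$ by \eqref{eq:template}. Lemma~\ref{lem:criterion} then shows that $y \mapsto (\iota_0^t\omega y,\kappa^t\omega y)$ maps $C$ onto $N_{01} \oplus N_{01}$. Hence $Z+Z'=C$, and $\lambda$ is non-zero on $Z$ or on $Z'$. In the latter case, make the change of coordinates that replaces $\iota_0$ by $\kappa$ and fixes the other $\iota_j$. We may thus assume that $\lambda$ is non-zero on $Z$, and still $\iota_1 \in X$.

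Choose $y \in \iota_1+Z$ with $\lambda(y)=1$. Apply Lemma~\ref{lem:solve} with $n=0$, $C'=Z \cap \ker\lambda$, and $\psi=\omega_{11}$. We get $g \in \Gamma$ such that $g^t\omega g=\omega$ on $\wh M_{\le 1}$ and $\lambda(g\iota_1)=1$. By Corollary~\ref{cor:witt}, $g\iota_1=\sigma\iota_1$ for some $\sigma \in G$. So $g\iota_1 \in X$, a contradiction.

\textit{Case 2: $e_1S=0$.} Now $\wh S=S$ is a simple $A_{00}$-module, and $\wh A$ acts on it through the $(0,0)$ block. We argue as for finite dimensional isometry groups (compare \cite{BW}). Consider the algebra
\[
\Lambda=\{(a,b) \in A_{00} \times A_{00}^{\mathrm{op}} \mid \phi a \equiv b^t\phi \bmod I\},
\]
with involution $(a,b)^*=(b,a)$. Transposing \eqref{eq:template} gives $N_{00}=A_{00}^t\phi+I$, so the first projection $\Lambda \to A_{00}$ is surjective. Thus $S$ is a simple $\Lambda$-module.

The unitary group $H=\{x \in \Lambda \mid x^*x=1\}$ surjects onto the unitary group of $\Lambda/\rad\Lambda$. Indeed, if $x^*x=1+\nu$ with $\nu \in \rad\Lambda$, then $x(1+\nu)^{-1/2} \in H$; the binomial series here is finite and has coefficients in $\mathbf{Z}[1/2]$. The unitary group of $\Lambda/\rad\Lambda$ is a product of orthogonal, symplectic, and general linear groups, and each simple module is the standard representation of one factor or its dual. Hence $H$ acts irreducibly on $S$.

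Let $(a,a^{-1}) \in H$, so that $a^t\phi a \equiv \phi$ modulo $I$. Let $g \in \Gamma$ be block diagonal with entries $a,1,1,\ldots$. Lemma~\ref{lem:perturb}, applied to $g^t\omega g$, gives $h \in \Gamma$ acting trivially on $S$ such that $(gh)^t\omega(gh)$ has $(0,0)$ block $\phi$. By Corollary~\ref{cor:witt}, some $\sigma \in G$ agrees with $gh$ on $M_0$. This $\sigma$ acts on $S$ as $a$ does. So the image of $G$ in $\GL(S)$ contains that of $H$.
\end{proof}

\subsection{Categoricity}

Finally, we show that the theory of $V$ determines $V$.

\begin{proposition} \label{prop:cat}
The space $V$ is linearly $\omega$-categorical.
\end{proposition}

\begin{proof}
Let $\iota \colon M \to V$ be the inclusion, and put $P=\wh A\iota \subset \Hom(M,V) \cong V^{\dim M}$. This subspace is definable by Corollary~\ref{cor:definable} and \eqref{eq:canon}. As a right $A$-module,
\[
P=e_0A \oplus e_1A \oplus e_1A \oplus \cdots,
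\]
and evaluation $P \otimes_A M \to V$ is an isomorphism.

Let $(W,\omega_W)$ have the same theory as $V$, and let $Q \subset \Hom(M,W)$ be defined by the formula that defines $P$. Then $Q$ is a right $A$-module. Any finite dimensional left $A$-module $K$ has a resolution by free modules of finite rank. This exhibits $\Tor_i^A(P,K)$ and $\Tor_i^A(Q,K)$ as subquotients defined by the same formulas. Their dimensions are at most countable, and so are equal. It follows that $Q$ is projective, and that its top is isomorphic to that of $P$. In the same way, a finite presentation of $M$ shows that evaluation $Q \otimes_A M \to W$ is an isomorphism.

The element $p=\iota e_0$ of $Pe_0$ satisfies $p^t\omega p=\phi$, and the map $e_0A \to P$, $a \mapsto pa$, is injective on tops. The existence of such an element is a first-order statement, so there is $q \in Qe_0$ with the same properties. Consider a complement to the image of $qA$ in the top of $Q$. A simple module has infinite multiplicity in it if it occurs in the top of $e_1A$, and multiplicity zero otherwise. The complement is thus isomorphic to the top of $e_1A \oplus e_1A \oplus \cdots$. Lifting, we obtain an isomorphism $P \to Q$ that sends $p$ to $q$. Tensoring with $M$ gives a linear isomorphism $f \colon V \to W$ with $fP=Q$ and $fp=q$. The form $\theta=f^t\omega_Wf$ on $V$ therefore has $\theta_{00}=\phi$.

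Every $\wh A$-submodule of $V^n$ has the form $\wh K=PK$ for an $A$-submodule $K \subset M^n$. By Lemma~\ref{lem:perp}(b), we have $(PK)^\perp=PK'$ for some $K' \subset M^{rn}$. After choosing bases of $K$ and $K'$, this equality is a first-order statement. So $(QK)^\perp=QK'$ in $W$. In other words, each $\wh A$-submodule of $V^n$ has the same orthogonal complement for $\theta$ as for $\omega$. Lemma~\ref{lem:perp}(a) now gives $\ol{\theta\wh A}=\ol{\omega\wh A}=\wh N$. Thus $\theta$ is generic, and $W \cong V$ by Proposition~\ref{prop:unique}.
\end{proof}

\section{Examples} \label{s:ex}

\subsection{Some templates} \label{ss:examples}

The examples in this subsection are not needed for the proofs.

\begin{example}
If $M=M_1=k$, every subspace $N \subset k^r$ gives a reduced template. This recovers the infinite dimensional irreducible spaces of \cite[\S 3]{DS1}. For the first six rows of Table~\ref{tab:seven}, the sequence in Lemma~\ref{lem:B} reaches the listed algebra in at most two steps, so these templates are reduced. Their types are identified by computing nullspaces and orthogonal complements. For Types Ib and Ic with finite parameter $d$, take instead $M_0=k^d$, $M_1=k$, $N_{11}=k^2$, $N_{01}=0$, and $N_{00}=\phi\End(M_0)$, with $\phi=(1_d,0)$ and $\phi=(0,0)$ respectively.
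\end{example}

\begin{example} \label{ex:hankel}
Let $r=2$ and $M=M_1=k^\ell$, with $\ell \ge 2$. For a subspace $H \subset k^{2\ell}$, let $N_H$ consist of the pairs of Hankel matrices
\[
\big((h_{i+j})_{1 \le i,j \le \ell},\ (h_{i+j-1})_{1 \le i,j \le \ell}\big), \qquad h \in H.
\]
Assume that the vectors $(h_j,\ldots,h_{j+\ell})$, for $h \in H$ and $1 \le j \le \ell$, span $k^{\ell+1}$. This is an open condition, and it holds if $H$ contains the $\ell$th and $(\ell+1)$st basis vectors. The space $N_H\End(M)$ then consists of the pairs of matrices all of whose columns lie in
\[
Y=\{((z_1,\ldots,z_\ell),(z_0,\ldots,z_{\ell-1})) \mid z \in k^{\ell+1}\} \subset k^\ell \oplus k^\ell.
\]
If a matrix preserves $Y$ when acting on both summands, then the induced operator on $k^{\ell+1}$ is constant along diagonals, and its first and last columns vanish off the main diagonal. So the matrix is scalar. Hence $B(N_H)=k$, and the template is reduced of length $\ell$. An equivalence between two of these templates must also preserve $Y$, so different $H$ give non-isomorphic spaces. Taking $\dim H=\ell$ gives a family of dimension $\ell^2$. For $\ell=2$, the spaces of this example are those of Type~III.
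\end{example}

\begin{example}
A finite dimensional factor need not split off. Let $r=2$, $M_0=k$, and $M_1=km_1 \oplus km_2$. Let $N$ consist of all $(\psi_1,\psi_2)$ such that $\psi_i$ factors through $M/km_i$ in both variables. Then $A(N)=B(N)$ is the stabilizer of the two lines $km_i$, and all choices of $\phi$ give equivalent reduced templates of length three. In $V(T)$, the sum of the nullspaces of $\omega_1$ and $\omega_2$ is a hyperplane, and no non-zero vector is orthogonal to it under both forms.
\end{example}

\subsection{A categorical space of infinite length}

In characteristic~0, the space in Theorem~\ref{mainthm3}(a) is given by the two forms $\sum_{n \ge 0}x_n^2$ and $\sum_{n \ge 0}nx_n^2$. The next lemma supplies a substitute for the natural numbers in any characteristic.

\begin{lemma} \label{lem:Sigma}
There is a countably infinite set $\Sigma \subset k$ such that $\Sigma \cap (c-\Sigma)$ is finite for each $c \in k$, and every finite subset of $\Sigma$ lies in one of these intersections.
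\end{lemma}

\begin{proof}
Choose $c_1,c_2,\ldots \in k$ linearly independent over the prime field. Put $\Sigma_0=\{0\}$ and $\Sigma_n=\Sigma_{n-1} \cup (c_n-\Sigma_{n-1})$, and let $\Sigma$ be the union. Then $\Sigma_{n-1} \subset \Sigma \cap (c_n-\Sigma)$. Suppose $c=s+s'$ with $s,s' \in \Sigma_n$ and $n$ minimal. If $n \ge 1$, then $c$ is a combination of $c_1,\ldots,c_n$ in which $c_n$ has coefficient 1 or~2. Thus $n$ is determined by $c$, and so $\Sigma \cap (c-\Sigma)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm3}(a)]
Let $V$ have a basis indexed by $\Sigma$, with $\omega_1=\sum_sx_s^2$ and $\omega_2=\sum_ssx_s^2$. Every non-trivial combination of these forms has infinite rank, so $V$ is universal. Let $V_a$ be the nullspace of $\omega_2-a\omega_1$. For $a \in \Sigma$ it is a coordinate axis, and otherwise it is zero. Each axis is therefore stable under $\Aut(V)$, and $V$ has infinite length. By Lemma~\ref{lem:schur}(a), it is not linearly oligomorphic.

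The following statements hold in $V$, where orthogonality refers to $\omega_1$.
\begin{enumerate}[label=(\roman*)]
\item For $a \in \Sigma$, the space $V_a$ is a line on which $\omega_1 \ne 0$. For $a \in k \setminus \Sigma$, it is zero.
\item A vector that is orthogonal to $V_a$ for every scalar $a$ is zero.
\item For each vector $x$ there is a scalar $c$ such that, for every scalar $a$, either $x$ is orthogonal to $V_a$ or $V_{c-a} \ne 0$.
\end{enumerate}
Statement (i) is a set of sentences, one for each constant $a$, while (ii) and (iii) are single sentences. Let $W$ satisfy them. The lines $W_a$ for $a \in \Sigma$ are mutually orthogonal, since $a\omega_1(x,y)=\omega_2(x,y)=b\omega_1(x,y)$ for $x \in W_a$ and $y \in W_b$. Their sum is therefore isomorphic to $V$. By (i), (iii), and Lemma~\ref{lem:Sigma}, any $x \in W$ is orthogonal to all but finitely many of these lines. By (ii), $x$ is the sum of its orthogonal projections onto them. Hence $W \cong V$.
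\end{proof}

\subsection{Countable fields}

Over a countable field, a space can carry an action of the rational function field.

\begin{proof}[Proof of Theorem~\ref{mainthm3}(b)]
The field $K=k(\tau)$ is countable. For a non-zero $k$-linear functional $\lambda$ on $K$, let $V_\lambda$ be the space $K^2$ with the forms
\[
\omega_1(x,y)=\lambda(x_1y_2+x_2y_1), \qquad \omega_2(x,y)=\omega_1(x,\tau y).
\]
Every non-trivial combination of them has zero nullspace, so $V_\lambda$ is universal. The operator $\tau$ is determined by the two forms, and so any isomorphism $V_\lambda \to V_\mu$ is $K$-linear. Evaluating $\omega_1$ on $(a,0)$ and $(0,1)$, we find that $\lambda(a)=\mu(ca)$ for some $c \in K^\times$ independent of $a$. Conversely, if this relation holds then $\operatorname{diag}(c,1)$ is an isomorphism. Thus the isomorphism classes correspond to the $K^\times$-orbits of functionals.

The group $\Aut(V_\lambda)$ contains the exchange of the two coordinates and all $\operatorname{diag}(c,c^{-1})$ with $c \in K^\times$. Taking $c \in k^\times$ shows that a subrepresentation is the sum of its intersections with the two copies of $K$, and it follows that $V_\lambda$ is irreducible. It is not linearly oligomorphic, by Lemma~\ref{lem:schur}(b).

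The non-zero functionals form a Polish space without isolated points, under pointwise convergence. Every $K^\times$-orbit is dense: for a finite dimensional $k$-subspace $U \subset K$, the map $K \to U^*$ given by $c \mapsto \lambda(c\,\cdot\,)|_U$ is surjective and has non-zero kernel. The set of $\lambda$ for which $V_\lambda$ satisfies a given sentence is $K^\times$-stable. It is also Borel, since quantifiers range over countable sets. By the topological zero--one law \cite[Theorem~8.46]{Kec}, a Borel set stable under a group of homeomorphisms with a dense orbit is meager or comeager. There are only countably many sentences, so the theory of $V_\lambda$ is constant on a comeager set. This set has cardinality $2^{\aleph_0}$, while each orbit is countable. This settles $\ell=1$.

For $\ell=2$, use $V_\lambda \oplus k$, where the extra line is the common nullspace of the two forms. This line is a subrepresentation with quotient $V_\lambda$, and the same arguments apply.
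\end{proof}

\section{The main theorem} \label{s:main}

It remains to show that every space under consideration comes from a template. We will prove the following.

\begin{proposition} \label{prop:structure}
Let $V$ be an $r$-quadratic space of finite length over $\cE=\cE(V)$. Suppose that $k$ is uncountable or that $V$ is linearly oligomorphic. Then $V \cong V(T)$ for a reduced template $T$.
\end{proposition}

Fix such a space $V$. Let $\ell$ be its length over $\cE$, and let $L_1,\ldots,L_s$ represent the isomorphism classes of its composition factors. Since $\cE$ contains $\Aut(V)$, Lemma~\ref{lem:schur}(b) gives $\End_\cE(L_i)=k$. Let $\cC$ be the category of $\cE$-modules isomorphic to a subquotient of some $V^n$. It is abelian, its objects have finite length, and its $\Hom$ spaces are finite dimensional. Call an object \defn{$i$-local} if it has a unique maximal submodule and the quotient is $L_i$. The first lemma is a case of Gabber's theorem \cite[Proposition~2.14]{Del}; we include the short proof.

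\begin{lemma}
For each $i$, there is an $i$-local object $\Pi_i$ that is projective in $\cC$.
\end{lemma}

\begin{proof}
Suppose $Y \to X$ is a surjection and $X$ is $i$-local. A minimal submodule of $Y$ that surjects onto $X$ is again $i$-local, since all of its proper submodules map into the maximal submodule of $X$. In particular, every $i$-local object is a quotient of an $i$-local submodule $X'$ of some $V^n$. We have $\dim\Hom(X',L_j) \le 1$ for all $j$, and so $\dim\Hom(X',V) \le \ell$. Hence $X'$ embeds into $V^\ell$, and $i$-local objects have length at most $\ell^2$.

Let $\Pi_i$ be one of maximal length. Any surjection onto $\Pi_i$ restricts to a surjection from an $i$-local submodule, and this restriction must be an isomorphism. So every surjection onto $\Pi_i$ splits.
\end{proof}

\begin{lemma} \label{lem:split}
There are a finite dimensional space $M=M_0 \oplus M_1$ and a linear identification $V=\wh M$ under which $\cE=\wh A$, where $A \subset \End(M)$ is a subalgebra that contains $e_0$ and $e_1$ and satisfies \textup{(R2)}.
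\end{lemma}

\begin{proof}
The object $\Pi=\bigoplus\Pi_i$ is a projective generator of $\cC$. Let $R=\End_\cE(\Pi)^{\mathrm{op}}$, and let $f_i \in R$ be the projection onto $\Pi_i$. The functor $\Hom_\cE(\Pi,-)$ is an equivalence from $\cC$ to the category of finite dimensional left $R$-modules, with inverse $\Pi \otimes_R -$. The inverse is exact, so $\Pi$ is a projective right $R$-module (\S\ref{ss:block}). The simple $R$-module $\Hom_\cE(\Pi,L_i)$ is one-dimensional, with $f_i$ acting as~1, and tensoring it with $\Pi$ gives back $L_i$. Comparing tops, we obtain
\[
\Pi \cong \bigoplus_i L_i \otimes_k f_iR \quad \text{as right $R$-modules}, \qquad \text{and so} \qquad V \cong \bigoplus_i L_i \otimes_k f_iK
\]
as vector spaces, where $K=\Hom_\cE(\Pi,V)$. Here $\dim f_iK$ is the multiplicity of $L_i$ in $V$.

The algebra $\prod_i\End_k(L_i)$ acts on $\Pi$ by $R$-linear maps, and hence acts on $V$. Every $\cE$-submodule of $V^n$ has the form $\Pi \otimes_R K'$ with $K' \subset K^n$, and is therefore stable under this action. So each of the resulting operators $a$ satisfies $ax \in \cE x$ for all $x \in V^n$ and all $n$. Since $\cE$ is closed, $a \in \cE$.

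Identify each infinite dimensional $L_i$ with $k^{(\infty)}$, and put
\[
M_0=\bigoplus_{\dim L_i<\infty}L_i \otimes f_iK, \qquad M_1=\bigoplus_{\dim L_i=\infty}f_iK.
\]
Then $V=\wh M$ and $\wh D \subset \cE$. By \S\ref{ss:block}, $\cE=\wh A$ for a subalgebra $A \supset D$.

Let $S$ run over the composition factors of the $A$-module $M$, with multiplicity. The $\wh S$ are the composition factors of $V$, and $\wh S$ is infinite dimensional exactly when $e_1S \ne 0$. By construction, the number of such $S$ is $\dim M_1=\sum_S\dim e_1S$. Thus $\dim e_1S \le 1$ for all $S$. Likewise, the $S$ with $e_1S=0$ have total dimension $\dim M_0=\sum_S\dim e_0S$, so $e_0$ kills all other $S$. This proves (R2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Write $V=\wh M$ and $\cE=\wh A$ as in Lemma~\ref{lem:split}. Since $\cE$ is admissible, $\ol{\omega\cE}$ is a closed $\wh A$-bimodule that is stable under transposition. It therefore equals $\wh N$ for some $N$ with $N^t=N=NA$. This says that $\omega$ is generic. Proposition~\ref{prop:EB} now gives $A=B(N)$, and since $A \subset A(N) \subset B(N)$, all three algebras coincide. By Lemma~\ref{lem:criterion}, $T=(M,N,\omega_{00})$ is a template, and we have verified (R1) and (R2). The forms of $V$ and $V(T)$ are both generic and have the same $(0,0)$ block, so $V \cong V(T)$ by Proposition~\ref{prop:unique}.
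\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The map is well-defined by Propositions~\ref{prop:exist} and~\ref{prop:length}, and injective by Proposition~\ref{prop:iso}. Its image consists of linearly oligomorphic spaces by Proposition~\ref{prop:oligo}. Let $V$ have length $\ell$, and assume that $k$ is uncountable or that $V$ is linearly oligomorphic. Since $\Aut(V) \subset \cE(V)$, the space $V$ has finite length over $\cE(V)$. Proposition~\ref{prop:structure} gives $V \cong V(T)$ with $T$ reduced, and $T$ has length $\ell$ by Proposition~\ref{prop:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Lemma~\ref{lem:schur}(a) shows that (a) implies (b). Definable subspaces are subrepresentations, so (b) implies (c). If (c) holds and $k$ is uncountable, then Corollary~\ref{cor:definable} and Proposition~\ref{prop:structure} give $V \cong V(T)$ with $T$ reduced, and (a) follows from Proposition~\ref{prop:oligo}. Finally, for any $k$, a linearly oligomorphic space has finite length, and so comes from a reduced template by Theorem~\ref{mainthm}. It is linearly $\omega$-categorical by Proposition~\ref{prop:cat}.
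\end{proof}

\end{document}
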